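\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\emb}{emb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Hypergraphs with the fewest copies of a tight tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{tight $r$-tree} is grown from a single $r$-set by repeatedly adding an edge that consists of a new vertex and $r-1$ vertices of an old edge. Kalai's conjecture, proved in 2026, says that more than $\frac{t-1}{r}\binom{n}{r-1}$ edges on $n$ vertices force a copy of every tight $r$-tree $T$ with $t$ edges. Mubayi and Verstra\"ete conjectured a stronger statement: for every real $d\ge t-1$, having $\frac dr\binom n{r-1}$ edges forces at least
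\[(r-1)!\binom n{r-1}\,d(d-1)\cdots(d-t+1)\]
labelled copies of $T$. This was open even for paths in graphs.

We prove their conjecture for all $r$, $T$ and $d$. It follows from a bound in terms of the shadow that is attained at every possible average degree. We also find all hypergraphs attaining that bound for $d\ge t-1$, and prove a stability theorem with a linear error term for $d\geq t$.
\end{abstract}

\section{Results and history of counting tight trees}

Let $r\ge2$. An $r$-uniform hypergraph, or \emph{$r$-graph}, $T$ without isolated vertices is a \emph{tight $r$-tree} if its edges can be listed as $e_1,\dots,e_t$ in such a way that
\begin{equation}\label{tree}
\parbox{5.6in}{\em every $e_i$ with $i\ge2$ consists of one vertex outside $e_1\cup\dots\cup e_{i-1}$ and $r-1$ vertices of an edge $e_{s(i)}$ with $s(i)<i$.}
\end{equation}
Such a tree has $t+r-1$ vertices. Write $e(G)$ for the number of edges of $G$, and $\ex_r(n,T)$ for the maximum of $e(G)$ over $T$-free $r$-graphs on $n$ vertices. In 1984 Kalai conjectured (see \cite{FF}) that $\ex_r(n,T)\le\frac{t-1}{r}\binom n{r-1}$. The case $r=2$ is the Erd\H os--S\'os Conjecture.

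Frankl and F\"uredi \cite{FF} proved Kalai's bound when one edge of $T$ meets all the others in $r-1$ vertices. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{trunk} treated trees obtained by attaching leaf edges to a \emph{trunk} with at most $c$ edges, and showed for these that
\[\ex_r(n,T)\le\Big(\frac{t-1}{r}+\big(r^r+1-\tfrac1r\big)(c-1)\Big)\binom n{r-1}.\]
Further partial results are in \cite{trunk2,paths}. In 2026 the AI model GPT-6 Astra proved the Erd\H os--S\'os Conjecture by counting permutations \cite[Appendix B.4]{AB}. Its extension of that argument to hypergraphs was written up by Mubayi and Verstra\"ete.

\begin{thm}[\cite{MV26}]\label{kalai}
If $T$ is a tight $r$-tree with $t$ edges, then $\ex_r(n,T)\le\frac{t-1}r\binom n{r-1}$.
\end{thm}

Riordan and Scott \cite{RS} for $r=2$, and Frederickson \cite{Fre} for all $r$, simplified the proof and found the cases of equality.

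The next question is how many copies of $T$ must appear above this threshold. An \emph{embedding} of $T$ in $G$ is an injection $V(T)\to V(G)$ that takes edges to edges. Let $\emb(T,G)$ be the number of embeddings, and put $(x)_t=x(x-1)\cdots(x-t+1)$.

\begin{conj}[Mubayi and Verstra\"ete {\cite[Conjecture 2]{MV26}}]\label{count}
Let $n\ge r\ge2$, let $T$ be a tight $r$-tree with $t$ edges, and let $d\ge t-1$. Every $n$-vertex $r$-graph $G$ with $e(G)\ge\frac dr\binom n{r-1}$ satisfies
\begin{equation}\label{eq:conj}
\emb(T,G)\ge(r-1)!\binom n{r-1}(d)_t .
\end{equation}
\end{conj}

For graphs, versions of \eqref{eq:conj} that are asymptotic as $d\to\infty$ were proved by Erd\H os and Simonovits \cite{ES} for paths and by Mubayi and Verstra\"ete \cite{MV16} for trees. Wilson \cite{Wilson} proved the exact inequality for graphs, with its equality cases, when $d$ exceeds a threshold of order $t^4$. The paper \cite{MV26} mentions unverified machine proofs for large $d$, including the range $d>16r^2t^3$ for general $r$, and records that the conjecture is open even for paths in graphs.

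Our main theorem proves Conjecture \ref{count}, and improves it to the best possible coefficient when $d$ is not an integer. For $t\ge1$, let $b_t$ be the function on the reals that vanishes on $(-\infty,0]$, equals $\binom kt$ at each integer $k\ge0$, and is linear between consecutive integers.

\begin{thm}\label{main}
Let $n\ge r\ge2$, let $T$ be a tight $r$-tree with $t$ edges, and let $d\ge t-1$ be real. Every $n$-vertex $r$-graph $G$ with $e(G)\ge\frac dr\binom n{r-1}$ satisfies
\[
\emb(T,G)\ \ge\ (r-1)!\binom n{r-1}\,t!\,b_t(d)\ \ge\ (r-1)!\binom n{r-1}(d)_t .
\]
For fixed $T$ and $d$, the minimum of $\emb(T,G)$ over these $r$-graphs is $(t!\,b_t(d)+o(1))\,n^{r-1}$ as $n\to\infty$.
\end{thm}

Since $(d)_t>0$ for $d>t-1$, this contains Theorem \ref{kalai}, and hence the main theorem of \cite{trunk}. Call $T$ a \emph{sunflower} if all its edges contain a common $(r-1)$-set. A Steiner system $S(r-1,m,n)$ is a family of $m$-subsets of an $n$-set that covers every $(r-1)$-subset exactly once.

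\begin{thm}\label{steiner}
In the setting of Theorem \ref{main}, suppose that $T$ is not a sunflower. Then equality holds in \eqref{eq:conj} if and only if $d$ is an integer and $G$ is the union of the complete $r$-graphs on the members of a Steiner system $S(r-1,d+r-1,n)$.
\end{thm}

The case $d=t-1$ of Theorem \ref{steiner} is the result of \cite{RS,Fre} mentioned above.

Our proof builds on that of Theorem \ref{kalai}. The marked permutations, the reordering of a root edge and the exchange of two consecutive segments all come from \cite{AB,MV26}. Looking for copies whose vertices come in a prescribed order goes back, for paths, to Perles; see \cite{paths}. The new ingredient is a convolution inequality (Lemma \ref{conv}). It carries a sharp lower bound on the number of ordered copies, valid on every set of marked permutations, through the gluing of two trees.

\section{Counting tight trees and shadows}

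The \emph{shadow} $\partial G$ of an $r$-graph $G$ is the family of $(r-1)$-sets that lie in an edge. We call these sets \emph{faces}. The \emph{degree} $d_G(D)$ of a face $D$ is the number of edges containing it. If $G$ has an edge, the average degree of its faces is
\[d(G)=\frac{r\,e(G)}{|\partial G|}.\]
As in \cite{FF,trunk,MV26}, we work with $|\partial G|$ in place of $\binom n{r-1}$.

\begin{thm}\label{shadow}
If $T$ is a tight $r$-tree with $t$ edges and $G$ is an $r$-graph with at least one edge, then
\begin{equation}\label{eq:shadow}
\emb(T,G)\ge (r-1)!\,t!\,b_t(d(G))\,|\partial G|.
\end{equation}
\end{thm}

Two edges are \emph{adjacent} if they share $r-1$ vertices. The connected classes of edges under this relation are the \emph{tight components} of $G$. Distinct tight components have disjoint shadows, and every copy of $T$ lies in one of them. So for $t\geq 2$ and an integer $k\ge t-1$, the \emph{surplus}
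\begin{align}
\Delta_k(G)&=\emb(T,G)-(r-1)!\,t!\left[\binom kt|\partial G|+\binom k{t-1}\big(r\,e(G)-k|\partial G|\big)\right]\label{surplus}\\
&=\emb(T,G)-t\,r!\,(k)_{t-1}\,e(G)+(t-1)(r-1)!\,(k+1)_t\,|\partial G|\label{surplus2}
\end{align}
is additive over tight components. It is an integer, and it is nonnegative by Theorem \ref{shadow} and the convexity of $b_t$. When $k\le d(G)\le k+1$, it is the difference between the two sides of \eqref{eq:shadow}.

The complete $r$-graph $K^r_{j+r-1}$ has average degree $j$ and admits $(r-1)!\binom{j+r-1}{r-1}(j)_t$ embeddings of $T$. Hence $\Delta_k$ vanishes on disjoint unions of copies of $K^r_{k+r-1}$ and $K^r_{k+r}$, and \eqref{eq:shadow} is attained at every rational average degree $d\ge t-1$.

There are other extremal $r$-graphs. Let $w(T)$ be the largest size of the union of two edges of $T$. Take a set $K$ of size $k+r$ and subsets $S_1,\dots,S_m$ of $K$, where $m\ge0$, such that
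\[1\le|S_i|\le r\quad\text{for all }i,\qquad |S_i\cup S_j|>w(T)\quad\text{for all }i\ne j.\]
The family of $r$-subsets of $K$ that contain no $S_i$ is called a \emph{$(k,T)$-block}; isolated vertices are ignored. For example, if $r=2$ and $T$ is not a star, the blocks are $K_{k+1}$, $K_{k+2}$, and $K_{k+2}$ minus an edge.

\begin{thm}\label{equality}
Let $T$ be a tight $r$-tree with $t\ge2$ edges, let $G$ be an $r$-graph with $d=d(G)\ge t-1$, and let $k=\lfloor d\rfloor$.
\begin{itemize}
\item[\rm(a)] If $T$ is a sunflower, equality holds in \eqref{eq:shadow} if and only if every face has degree $\lfloor d\rfloor$ or $\lceil d\rceil$.
\item[\rm(b)] Otherwise, equality holds if and only if every tight component of $G$ is a $(k,T)$-block. For integer $d$, this happens if and only if every tight component is a copy of $K^r_{d+r-1}$.
\end{itemize}
\end{thm}

\begin{thm}\label{stability}
For all integers $r\ge2$ and $k\ge3$ there is $C=C(r,k)$ with the following property. Let $T$ be a tight $r$-tree with $t\le k$ edges that is not a sunflower. Then in every $r$-graph $G$, the tight components that are not $(k,T)$-blocks have at most $C\Delta_k(G)$ edges in total.
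\end{thm}

The condition $t\le k$ cannot be weakened to $t\le k+1$; see Section \ref{sec:remarks}. We prove Theorem \ref{shadow} in Section \ref{sec:count}, and Theorems \ref{equality} and \ref{stability} in Section \ref{sec:structure}. First we deduce the results of Section 1, using the elementary facts on $b_t$ in Proposition \ref{b} below.

\begin{proof}[Proof of Theorems \ref{main} and \ref{steiner}]
If $t=1$, then $\emb(T,G)=r!\,e(G)$ and the claims are immediate. Let $t\ge2$. Since $d(G)\ge d\ge t-1$, Theorem \ref{shadow} and Proposition \ref{b}(c) give
\[
\frac{\emb(T,G)}{(r-1)!}\ \ge\ r\,e(G)\,\frac{t!\,b_t(d(G))}{d(G)}\ \ge\ \binom n{r-1}t!\,b_t(d)\ \ge\ \binom n{r-1}(d)_t .
\]
Equality in the last step forces $d$ to be an integer. Equality in the middle step forces $d(G)=d$, and then $|\partial G|=\binom n{r-1}$. So Theorem \ref{equality}(b) gives the ``only if'' part of Theorem \ref{steiner}. The ``if'' part follows by adding up the counts in the complete $r$-graphs.

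For the last assertion of Theorem \ref{main} we use the packing construction of \cite[Lemma 2.4]{trunk}. By \cite{FR}, for every fixed $(r-1)$-graph $H$ with at least one edge, there are $(1-o(1))\binom n{r-1}/e(H)$ edge-disjoint copies of $H$ on $n$ vertices. Fix a rational $d'>d$ and an $r$-graph $G'$ with $d(G')=d'$ that attains \eqref{eq:shadow}. Pack copies of $H=\partial G'$, and place a copy of $G'$ on each. For large $n$, the union has at least $\frac dr\binom n{r-1}$ edges and at most $t!\,b_t(d')n^{r-1}$ embeddings of $T$. Now let $d'$ tend to $d$.
\end{proof}

\section{Notation and preliminaries}

We write $x_+=\max\{x,0\}$, and abbreviate $D\cup\{x\}$ and $D\setminus\{x\}$ to $D+x$ and $D-x$. For a face $D$ of $G$, let
\[N(D)=\{x: D+x\text{ is an edge of }G\},\qquad N[D]=D\cup N(D).\]
If $R$ is an ordering of $D$, then $N(R)$ means $N(D)$. Concatenation of sequences is written as juxtaposition.

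\begin{prop}\label{b}
Let $p,q,t$ be positive integers.
\begin{itemize}
\item[\rm(a)] The function $b_t$ is convex and nondecreasing, and $b_t(x)\ge\binom kt+\binom k{t-1}(x-k)$ for all real $x$ and all integers $k\ge0$.
\item[\rm(b)] $b_{p+q}(x)=\sum_{j\ge1}\binom{j-1}{q-1}b_p(x-j)$. In particular, $b_{p+1}(x)=\sum_{j\ge1}b_p(x-j)$.
\item[\rm(c)] Let $t\ge2$. On $[t-1,\infty)$, the ratio $b_t(x)/x$ is strictly increasing, and $t!\,b_t(x)\ge(x)_t$ with equality only at integers.
\end{itemize}
\end{prop}

\begin{proof}
The slope of $b_t$ on $[k,k+1]$ is $\binom k{t-1}$, which gives (a). Both sides of (b) vanish for $x\le0$ and are linear between consecutive integers. At a positive integer $x$, the identity counts the $(p+q)$-subsets of $\{1,\dots,x\}$ by their $q$th smallest element $j$.

For (c), convexity and $b_t(t-1)=0$ show that the positive function $b_t(x)/(x-t+1)$ is nondecreasing for $x>t-1$, while $(x-t+1)/x$ is strictly increasing. Finally, $(x)_t$ is strictly convex on $[t-1,\infty)$ and agrees with $t!\,b_t(x)$ at the integers.
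\end{proof}

Given a tight tree $T$, fix a list as in \eqref{tree}. Let $J$ be the graph tree whose \emph{nodes} are the edges of $T$ and whose \emph{links} are the pairs $e_ie_{s(i)}$, $2\le i\le t$. The following facts are standard.

\begin{prop}\label{J}
\begin{itemize}
\item[\rm(a)] The edges of $T$ containing a given set of vertices form a subtree of $J$, possibly empty.
\item[\rm(b)] If the nodes of a subtree of $J$ are listed so that each node after the first is linked to an earlier one, then the list satisfies \eqref{tree}.
\item[\rm(c)] If $ee'$ is a link, then the two components of $J-ee'$ are tight trees whose vertex sets intersect in $e\cap e'$.
\end{itemize}
\end{prop}

\begin{proof}
If $v\in e_i$ and $e_i$ is not the first edge containing $v$, then $v\in e_{s(i)}$. This proves (a) for a single vertex, and an intersection of subtrees is a subtree. In (b), let $e$ be linked to the earlier node $e'$. Every path in $J$ from $e$ to an earlier node passes through $e'$, so by (a) the vertex of $e\setminus e'$ is in no earlier edge. Part (c) follows from (a) and (b).
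\end{proof}

Suppose that we embed a tight tree edge by edge along a list as in \eqref{tree}. When the $j$th edge is to be attached to a face $D$, exactly $j-1$ used vertices lie outside $D$. So this step is possible whenever $D$ has degree at least $j$. We refer to this as \emph{greedy embedding}.

\section{Proof of Theorem \ref{shadow} on the number of copies}\label{sec:count}

Let $G$ have $n$ vertices, and put $d=d(G)$. An \emph{arrangement} is an ordering of $V(G)$ whose first $r-1$ entries form a face. The number of arrangements is
\[M=(r-1)!\,(n-r+1)!\,|\partial G|.\]
A \emph{state} is a triple $(R,X,Z)$ of sequences such that $RXZ$ is an arrangement, $R$ has length $r-1$, and $X$ is nonempty and ends with a vertex of $N(R)$. The states of one arrangement are ordered by the length of $X$. An arrangement that begins with the face $D$ has $d_G(D)$ states, so the set $\Omega$ of all states has size $dM$.

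A \emph{weight} is a function $f:\Omega\to\{0,1,2,\dots\}$ whose value at $(R,X,Z)$ does not depend on $Z$. We write this value as $f(R,X)$. Thus $f(R,X)$ is defined for every sequence $X$ of distinct vertices outside $R$ that ends in $N(R)$. For $A\subseteq\Omega$ put $f(A)=\sum_{\omega\in A}f(\omega)$. Call $f$ \emph{$p$-heavy} if
\[f(A)\ge M\,b_p(|A|/M)\qquad\text{for every }A\subseteq\Omega.\]
The constant weight $\mathbf 1$ is $1$-heavy. The \emph{convolution} of two weights is the weight
\[(f*g)(R,W)=\sum_{W=XY}f(R,X)\,g(R,Y),\]
where the sum is over all ways to cut $W$ into two nonempty sequences $X$ and $Y$ that both end in $N(R)$.

\begin{lem}\label{conv}
If $f$ is $p$-heavy and $g$ is $q$-heavy, then $f*g$ is $(p+q)$-heavy.
\end{lem}

\begin{proof}
Fix $A\subseteq\Omega$ and put $a=|A|/M$. For an integer $\ell\ge1$, let
\[P_\ell=\{\omega\in\Omega:f(\omega)\ge\ell\},\qquad x_\ell=|\Omega\setminus P_\ell|/M.\]
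For $i\ge1$, let $A_{\ell,i}$ be the set of states in $A$ that are strictly preceded, in their own arrangement, by at least $i$ states of $P_\ell$. A state in $A\setminus A_{\ell,i}$ either lies outside $P_\ell$ or is among the first $i$ states of $P_\ell$ in its arrangement. Therefore
\begin{equation}\label{size}
|A_{\ell,i}|\ge M(a-x_\ell-i).
\end{equation}

Let $\omega=(R,W,Z)\in A_{\ell,i}$. Write $W=XY$, where $(R,X,YZ)$ is the $i$th state of $P_\ell$ in the arrangement $RWZ$, and define
\[\sigma_{\ell,i}(\omega)=(R,Y,XZ).\]
This is a state, because $Y$ is nonempty and has the same last entry as $W$. The map $\sigma_{\ell,i}$ is injective. Indeed, from its value $(R,Y,U)$ we recover $X$ as the $i$th shortest among the initial segments $X'$ of $U$ that end in $N(R)$ and satisfy $f(R,X')\ge\ell$.

In the definition of $f*g$, write $f(R,X)$ as the number of $\ell\geq 1$ with $f(R,X)\ge\ell$, and for each $\ell$ number the corresponding cuts from left to right. This gives
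\[(f*g)(A)=\sum_{\ell\ge1}\ \sum_{i\ge1}\ \sum_{\omega\in A_{\ell,i}}g(\sigma_{\ell,i}(\omega)).\]
Since $\sigma_{\ell,i}$ is injective and $g$ is $q$-heavy, \eqref{size} shows that the innermost sum is at least $M\,b_q(a-x_\ell-i)$. Applying Proposition \ref{b}(b) twice, and using $b_1(x)=x_+$, we get
\begin{equation}\label{middle}
(f*g)(A)\ \ge\ M\sum_{\ell\ge1}b_{q+1}(a-x_\ell)\ =\ \sum_{j\ge1}\binom{j-1}{q-1}\sum_{\ell\ge1}M(a-j-x_\ell)_+ .
\end{equation}

For $1\le j\le a$, let $B_j$ consist of $|A|-jM$ states of $\Omega$ with the smallest values of $f$, ties being broken arbitrarily. Then $|B_j\cap P_\ell|=M(a-j-x_\ell)_+$ for every $\ell$. As $f$ is $p$-heavy,
\[\sum_{\ell\ge1}M(a-j-x_\ell)_+=f(B_j)\ge M\,b_p(a-j).\]
For $j>a$, the two outer expressions are both zero. Substituting in \eqref{middle} yields
\[(f*g)(A)\ge M\sum_{j\ge1}\binom{j-1}{q-1}b_p(a-j)=M\,b_{p+q}(a).\qedhere\]
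\end{proof}

Let $T$ be a tight $r$-tree with $t$ edges. A \emph{layout} of $T$ is an ordering
\[L=(u_1,\dots,u_{r-1};\,v_1,\dots,v_t)\]
of $V(T)$ in which $\{u_1,\dots,u_{r-1},v_t\}$ is an edge. The ordered edge $(u_1,\dots,u_{r-1},v_t)$ is the \emph{root} of $L$. Define a weight $f_L$ by letting $f_L(R,X)$ be the number of embeddings $\varphi$ of $T$ in $G$ such that
\begin{itemize}
\item $(\varphi(u_1),\dots,\varphi(u_{r-1}))=R$, and
\item $\varphi(v_1),\dots,\varphi(v_t)$ occur in $X$ in this order, not necessarily consecutively, and $\varphi(v_t)$ is the last entry of $X$.
\end{itemize}
A given embedding is compatible with exactly $(n-r+1)!/t!$ arrangements, and it is counted at exactly one state of each. Hence
\begin{equation}\label{total}
f_L(\Omega)=\frac{(n-r+1)!}{t!}\,\emb(T,G).
\end{equation}

\begin{lem}\label{layout}
Every ordering of every edge of $T$ is the root of a layout $L$ for which $f_L$ is $t$-heavy.
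\end{lem}

\begin{proof}
It is enough to treat one ordering of each edge. Indeed, let $L'$ arise from $L$ by permuting the $r$ root vertices and leaving $v_1,\dots,v_{t-1}$ in place. In each state $(R,X,Z)$, apply the same permutation to the $r$ vertices consisting of $R$ and the last entry of $X$. These vertices form an edge of $G$, so we obtain a bijection $\theta:\Omega\to\Omega$. It satisfies $f_{L'}(\theta(\omega))=f_L(\omega)$, so $f_{L'}$ is $t$-heavy whenever $f_L$ is.

We use induction on $t$. If $t=1$, then $f_L=\mathbf 1$. Let $t\ge2$, let $e$ be the given edge, and choose a link $ee'$ of $J$. Let $T_1\ni e'$ and $T_2\ni e$ be the components of $J-ee'$. By Proposition \ref{J}(c), they are tight trees whose common vertices are those of $e\cap e'$. Let them have $p$ and $q$ edges, so that $p+q=t$.

Fix an ordering $\mathbf u$ of $e\cap e'$. By induction, $T_1$ has a layout $L_1=(\mathbf u;\mathbf v_1)$ rooted at $e'$ with $f_{L_1}$ $p$-heavy, and $T_2$ has a layout $L_2=(\mathbf u;\mathbf v_2)$ rooted at $e$ with $f_{L_2}$ $q$-heavy. Then $L=(\mathbf u;\mathbf v_1\mathbf v_2)$ is a layout of $T$ rooted at $e$, and
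\begin{equation}\label{product}
f_L=f_{L_1}*f_{L_2}.
\end{equation}
To see this, take an embedding counted by $f_L(R,W)$ and cut $W=XY$ just after the image of the last vertex of $\mathbf v_1$. Its restrictions to $T_1$ and $T_2$ are counted by $f_{L_1}(R,X)$ and $f_{L_2}(R,Y)$. Conversely, two such embeddings agree on $\mathbf u$ and send all other vertices into the disjoint sequences $X$ and $Y$, so together they form an embedding counted by $f_L(R,W)$. Now Lemma \ref{conv} shows that $f_L$ is $t$-heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
Take a layout $L$ from Lemma \ref{layout}. Since $|\Omega|=dM$, equation \eqref{total} gives
\[\frac{(n-r+1)!}{t!}\,\emb(T,G)=f_L(\Omega)\ge M\,b_t(d)=(r-1)!\,(n-r+1)!\,|\partial G|\,b_t(d).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{equality} and \ref{stability} on extremal hypergraphs}\label{sec:structure}

We begin with sunflowers.

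\begin{proof}[Proof of Theorem \ref{equality}(a)]
Here $\emb(T,G)=(r-1)!\,t!\sum_{D\in\partial G}b_t(d_G(D))$. By Jensen's inequality, equality holds in \eqref{eq:shadow} exactly when $b_t$ is linear on the smallest interval containing all the degrees. Either this interval is $\{d\}$, or it has $d$ in its interior. The slope of $b_t$ changes at every integer that is at least $t-1$, so the claim follows.
\end{proof}

For the rest of the section, $T$ is not a sunflower, so $t\ge3$. We fix an integer $k\ge t-1$, write $\Delta=\Delta_k$, and say ``block'' for ``$(k,T)$-block''. Constants in $O(\cdot)$ depend only on $r$ and $k$. We first settle the case of $r$-graphs on $k+r$ vertices, and then show that a small surplus forces most edges into components of that size.

\begin{lem}\label{small}
Let $H$ be a nonempty family of $r$-subsets of a $(k+r)$-set $K$. Then $\Delta(H)=0$ if and only if $H$ is a block.
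\end{lem}

\begin{proof}
For an injection $\varphi:V(T)\to K$, let $F_\varphi$ be the subforest of $J$ consisting of the nodes $e$ with $\varphi(e)\notin H$ and the links $ee'$ with $\varphi(e\cap e')\notin\partial H$. Both ends of such a link are nodes of $F_\varphi$. Let $c(\varphi)$ be the number of components of $F_\varphi$, so that $\varphi$ is an embedding exactly when $c(\varphi)=0$. Since $J$ has $t$ nodes and $t-1$ links,
\[1-c(\varphi)=|\{\text{nodes }e:\varphi(e)\in H\}|-|\{\text{links }ee':\varphi(e\cap e')\in\partial H\}|.\]
The sum of the right side over all $\varphi$ is $t\,r!\,(k)_{t-1}e(H)-(t-1)(r-1)!\,(k+1)_t|\partial H|$. Comparing with \eqref{surplus2}, we find
\[\Delta(H)=\sum_\varphi(c(\varphi)-1)_+ .\]
So $\Delta(H)=0$ if and only if every $F_\varphi$ is connected or empty.

Let $H$ be a block, and take $K,S_1,\dots,S_m$ as in its definition. Suppose that $F_\varphi$ is nonempty. The images of any two nodes have a union of size at most $w(T)$, so the images of all nodes of $F_\varphi$ contain the same $S_i$. Thus the nodes of $F_\varphi$ are exactly the edges of $T$ containing $\varphi^{-1}(S_i)$. They form a subtree of $J$ by Proposition \ref{J}(a). All links of this subtree belong to $F_\varphi$, since no face of $H$ contains $S_i$. Hence $\Delta(H)=0$.

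Conversely, let $\Delta(H)=0$, and let $\overline H$ be the family of $r$-subsets of $K$ not in $H$. Take distinct $A,A'\in\overline H$ with $|A\cup A'|\le w(T)$. As $e'$ moves away from $e$ along a path of $J$, the size of $e\cup e'$ changes by at most one at each step. So there are nodes $e,e'$ with $|e\cup e'|=|A\cup A'|$, and we may take them to be linked if this size is $r+1$. Choose $\varphi$ with $\varphi(e)=A$ and $\varphi(e')=A'$. Then $F_\varphi$ contains the whole path from $e$ to $e'$. This shows:
\begin{itemize}
\item[(I)] members of $\overline H$ whose union has size at most $w(T)$ lie in one tight component of $\overline H$;
\item[(II)] if $A,A'\in\overline H$ are adjacent, then every $r$-subset of $K$ containing $A\cap A'$ is in $\overline H$.
\end{itemize}

For $|S|\le r$, let $\langle S\rangle$ be the family of $r$-subsets of $K$ containing $S$. Let $\mathcal C$ be a tight component of $\overline H$, and choose a minimal $S$ with $\langle S\rangle\subseteq\mathcal C$. We claim that $\mathcal C=\langle S\rangle$. If not, some $B\in\mathcal C\setminus\langle S\rangle$ is adjacent to a member of $\langle S\rangle$, so $S\setminus B=\{y\}$ for some $y$. For $x\in B\setminus S$, both $B$ and $B-x+y$ lie in $\mathcal C$. By (II), so does $B-x+z$ for every $z\in K\setminus B$. Repeating such exchanges, we reach every $r$-subset of $K$ that contains $S-y$ and avoids $y$. So $\langle S-y\rangle\subseteq\mathcal C$, contrary to the choice of $S$.

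Thus the tight components of $\overline H$ are $\langle S_1\rangle,\dots,\langle S_m\rangle$ for some sets $S_i$, which are nonempty because $H$ is. Suppose that $|S_i\cup S_j|\le w(T)$ for some $i\ne j$. A $w(T)$-subset of $K$ containing $S_i\cup S_j$ then contains members of both $\langle S_i\rangle$ and $\langle S_j\rangle$, contradicting (I). So $H$ is a block.
\end{proof}

Let $e_0$ be a leaf of $J$, let $D_0$ be its intersection with the node linked to it, and let $T^-$ be the tight tree formed by the other $t-1$ edges. Some edge of $T^-$ contains $D_0$. As $T$ is not a sunflower, some edge of $T^-$ does not. Hence $T^-$ has two linked edges of the form
\[e'_1=D_0+x_0,\qquad e'_2=D_0-y_0+x_0+z_0,\qquad\text{where }y_0\in D_0,\ z_0\notin e_1'.\]
By Proposition \ref{J}(b), a greedy embedding of $T^-$ may begin with $e'_1,e'_2$.

An injection $\varphi:V(T^-)\to V(G)$ is \emph{at $D$} if $\varphi(D_0)=D$. Call a face $D$ of $G$ \emph{regular} if one of the following holds:
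\begin{itemize}
\item $d_G(D)=k$, and every injection at $D$ with image in $N[D]$ is an embedding of $T^-$;
\item $d_G(D)=k+1$, and every embedding of $T^-$ at $D$ has its image in $N[D]$.
\end{itemize}

\begin{lem}\label{regular}
If $\Delta(G)=0$, then all faces of $G$ are regular. If $k\ge t$, then only $O(\Delta(G))$ edges of $G$ contain an irregular face.
\end{lem}

\begin{proof}
We may assume that $G$ has an edge, and we use the notation of Section \ref{sec:count}. By Lemma \ref{layout}, $T^-$ has a layout $(\mathbf u;v_1,\dots,v_{t-1})$, with $\mathbf u$ an ordering of $D_0$ and $v_{t-1}=x_0$, whose weight $f$ is $(t-1)$-heavy.

\medskip\noindent{\bf Step 1: distributing the surplus among the faces.}
Appending the vertex of $e_0\setminus D_0$ gives a layout of $T$, whose weight is $f*\mathbf 1$ as in \eqref{product}. Let $\Omega_j$ be the set of states that are followed by at least $j$ states in their arrangement. By \eqref{total},
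\begin{equation}\label{layers}
\frac{(n-r+1)!}{t!}\,\emb(T,G)=(f*\mathbf 1)(\Omega)=\sum_{j\ge1}f(\Omega_j).
\end{equation}
Put $h=k-t+2\ge1$. For an arrangement $\pi$, let $\delta(\pi)$ be the degree of the face with which it begins. For $1\le j\le h$, let $\lambda_j=\binom{k-j}{t-2}$ and
\[\mathcal E_j=\lambda_j\sum_\pi(j-\delta(\pi))_+ +\sum_{\omega\in\Omega_j}(f(\omega)-\lambda_j)_+ +\sum_{\omega\notin\Omega_j}(\lambda_j-f(\omega))_+ .\]
We have $|\Omega_j|=(d-j)M+\sum_\pi(j-\delta(\pi))_+$. So, with $B=\{\omega:f(\omega)<\lambda_j\}$,
\[f(\Omega_j)=\lambda_j(d-j)M+\big(f(B)-\lambda_j|B|\big)+\mathcal E_j .\]
Since $f$ is $(t-1)$-heavy, Proposition \ref{b}(a) gives $f(B)\ge M\binom{k-j}{t-1}+\lambda_j(|B|-(k-j)M)$. Hence
\[f(\Omega_j)\ge M\left[\binom{k-j}{t-1}+\binom{k-j}{t-2}(d-k)\right]+\mathcal E_j .\]
The brackets for $j=1,\dots,h$ add up to $\binom kt+\binom k{t-1}(d-k)$. By \eqref{surplus} and \eqref{layers},
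\begin{equation}\label{errors}
\frac{(n-r+1)!}{t!}\,\Delta(G)\ge \mathcal E_1+\dots+\mathcal E_h+f(\Omega_{h+1}).
\end{equation}

Given $\pi$, write $\delta=\delta(\pi)$, let $f_1,\dots,f_\delta$ be the values of $f$ on its states in order, and put
\[m=\delta-h+1=\delta-k+t-1\le\delta.\]
The $i$th state lies in $\Omega_j$ exactly when $i\le\delta-j$. Define the \emph{cost} of $\pi$ as the sum of the following terms:
\begin{itemize}
\item $1$, if $m\le0$, or if $m\ge1$ and $f_m=0$;
\item $(f_m-t+1)_+$, if $k\ge t$ and $m\ge1$;
\item $\sum_{1\le i\le m-2}f_i$.
\end{itemize}
Note that $\lambda_h=1$, and that if $k\ge t$ then $h\ge2$ and $\lambda_{h-1}=t-1$. So the three terms, when present, are bounded by the contributions of $\pi$ to $\mathcal E_h$, $\mathcal E_{h-1}$ and $f(\Omega_{h+1})$ respectively. For a face $D$, let $\gamma(D)$ be the sum, over the orderings $R$ of $D$, of the mean cost of the $(n-r+1)!$ arrangements beginning with $R$. Then \eqref{errors} implies
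\begin{equation}\label{gamma}
\sum_{D\in\partial G}\gamma(D)\le\Delta(G).
\end{equation}

\noindent{\bf Step 2: irregular faces of degree $\delta\le k$.}
Let $D$ be such a face. We show that $\gamma(D)>0$, and that for $k\ge t$ it is at least a positive constant depending only on $k$. If $m\le0$, then $\gamma(D)\ge1$. So let $m\ge1$.

There are orderings $R$ of $D$ and $Q$ of $N(D)$ such that
\begin{equation}\label{outside}
\parbox{5.6in}{\em if $\pi$ begins with $R$ and induces the order $Q$ on $N(D)$, then every embedding counted by $f_m$ uses a vertex outside $N[D]$.}
\end{equation}
Indeed, if $\delta<k$, then $m<t-1$ and any orderings will do. If $\delta=k$, then $m=t-1$, and some injection $\varphi$ at $D$ with image in $N[D]$ is not an embedding. Take $R=\varphi(\mathbf u)$ and let $Q$ begin with $\varphi(v_1),\dots,\varphi(v_{t-1})$.

In an arrangement beginning with $RQ$ we have $f_m=0$, so $\gamma(D)>0$. (Placing a neighborhood first is a device used in \cite{RS}.)

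Now let $k\ge t$. Choose $\pi$ uniformly among the arrangements in \eqref{outside}; they form a fraction $1/\delta!\ge1/k!$ of those beginning with $R$. To generate $\pi$, give the vertices outside $N[D]$ independent uniform times in $[0,1]$. Give the entries of $Q$, in increasing order, the values of $\delta$ further independent uniform times. Then list the vertices after $R$ by time. Let $\tau$ be the time of the $m$th entry of $Q$, so that $\E\tau=m/(\delta+1)\ge1/(k+1)$.

Consider an embedding $\varphi$ that can be counted by $f_m$, and let it use $s$ vertices outside $N[D]$. By \eqref{outside}, $1\le s\le t$. Given $\tau$, these vertices all have times below $\tau$ with probability $\tau^s$. Given that too, the joint distribution of their times and the times of the first $m-1$ entries of $Q$, all divided by $\tau$, does not depend on $\tau$. So $\varphi$ is counted with conditional probability $c_\varphi\tau^s$, for a constant $c_\varphi\ge0$. Writing $c=\sum_\varphi c_\varphi$, we obtain
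\[c\,\tau^t\le\E(f_m\mid\tau)\le c\,\tau .\]
If $\E f_m\ge t$, then the expected cost is at least $1$. Otherwise $t>c\,\E\tau^t\ge c\,(k+1)^{-t}$. Put $\eta=1/(2k(k+1)^k)$. For $\tau\le\eta$ we then have $\E(f_m\mid\tau)\le1/2$, so $f_m=0$ with conditional probability at least $1/2$. The event $\tau\le\eta$ has probability at least $\eta^k$. In both cases, $\gamma(D)\ge\eta^k/(2\cdot k!)$.

\medskip\noindent{\bf Step 3: faces of degree $\delta\ge k+1$.}
Let $D$ be such a face, and let $\varphi$ be an embedding of $T^-$ at $D$ that misses at least $h+1$ vertices of $N(D)$. List $\varphi(v_1),\dots,\varphi(v_{t-1})$ and then $h+1$ missed vertices, which makes $k+2$ vertices in all. A random arrangement beginning with $\varphi(\mathbf u)$ has them in this order with probability $1/(k+2)!$. In that event, $\varphi$ is counted by some $f_i$ with $i\le\delta-h-1=m-2$. Hence
\begin{equation}\label{missed}
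\text{\em the number of such embeddings $\varphi$ is at most $(k+2)!\,\gamma(D)$.}
\end{equation}
If $\delta=k+1$ and $D$ is irregular, then some embedding at $D$ uses at most $t-2$ vertices of $N(D)$, so it misses at least $h+1$ of them. Thus $\gamma(D)\ge1/(k+2)!$. If $\delta\ge k+2$, then \eqref{missed} applies to every embedding at $D$.

\medskip\noindent{\bf Step 4: conclusion.}
Suppose that $\Delta(G)=0$, so that $\gamma$ vanishes. By Steps 2 and 3, every face of degree at most $k+1$ is regular. In particular, all degrees are at least $k\ge t-1$, and $T^-$ embeds greedily at every face. By \eqref{missed}, no face has degree $k+2$ or more. So all faces are regular.

Now let $k\ge t$, with $\Delta(G)$ arbitrary. By \eqref{gamma} and Steps 2 and 3, there are $O(\Delta(G))$ irregular faces of degree at most $k+1$, and they lie in $O(\Delta(G))$ edges. It remains to count the edges that contain a face of degree at least $k+2$.

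Let $G_0=G$. Obtain $G_{i+1}$ from $G_i$ by deleting every edge that contains a face of $G_i$ of degree less than $k$ in $G_i$. If there are $\ell_i$ such faces, at most $k\ell_i$ edges are deleted. Each face counted by $\ell_{i+1}$ lies in one of these edges, so $\ell_{i+1}\le rk\ell_i$. Since $\ell_0=O(\Delta(G))$, all but $O(\Delta(G))$ edges of $G$ are in $G_t$.

Every face of an edge of $G_{i+1}$ has degree at least $k$ in $G_i$. So for each edge $D+x$ of $G_t$ we can greedily embed $T^-$ at $D$ with $x_0\mapsto x$, placing its $j$th edge in $G_{t+1-j}$. If $d_G(D)\ge k+2$, then \eqref{missed} gives $d_{G_t}(D)\le(k+2)!\,\gamma(D)$. Summing over these faces and using \eqref{gamma} completes the proof.
\end{proof}

Call an edge \emph{clean} if all its faces are regular. Call it \emph{safe} if every edge within distance $t$ of it, in the adjacency relation, is clean. Let $U(e)$ be the union of the sets $N[D]$ over the faces $D$ of $e$, so that $e\subseteq U(e)$. A face of degree $k+1$ will be called \emph{full}.

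\begin{lem}\label{safe}
Let $e$ be a safe edge. Then $|U(e)|=k+r$ if $e$ has a full face, and $|U(e)|=k+r-1$ otherwise. If $e'$ is a safe edge adjacent to $e$, then $U(e')=U(e)$.
\end{lem}

\begin{proof}
Say that two faces \emph{touch} if their union is an edge. Let $D'=D-y+x$ touch $D$. We claim:
\begin{itemize}
\item[(i)] if $D$ is regular of degree $k$, then $N[D]\subseteq N[D']$;
\item[(ii)] if $D$ is a full face of a safe edge, then $N[D']\subseteq N[D]$.
\end{itemize}
Both sets contain $D+x$, so consider a vertex $z\notin D+x$. For (i), let $z\in N(D)$. Since $k\ge t-1$, some injection at $D$ with image in $N[D]$ sends $x_0,y_0,z_0$ to $x,y,z$. It is an embedding, so $D'+z$ is an edge. For (ii), let $z\in N(D')$. Map $D_0$ onto $D$ and $x_0,y_0,z_0$ to $x,y,z$; this embeds $e'_1$ and $e'_2$. Extend the map greedily to $T^-$. This is possible because, by safety, all faces met have degree at least $k\ge t-1$. Since $D$ is regular, $z\in N[D]$.

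Any two faces of $e$ touch. If $e$ has a full face $D$, then $U(e)=N[D]$ by (ii). Otherwise, $U(e)=N[D]$ for every face $D$ of $e$, by (i). This proves the first assertion.

Put $D'=e\cap e'$. If $D'$ is full, or if neither $e$ nor $e'$ has a full face, then $U(e)=N[D']=U(e')$. So we may assume, by symmetry, that $e=D+x$ with $D$ full, and that $D'=D-y+x$ has degree $k$. By (ii),
\[N[D']=N[D]-x'\qquad\text{for some }x'\in N(D)-x.\]
The face $D''=D-y+x'$ touches $D$, and it is regular because $e$ is safe. Also $x\notin N[D'']$, since $D''+x=D'+x'$ is not an edge. By (ii), $D''$ has degree $k$ and $N[D'']=N[D]-x$.

We have $e'=D'+z$ for some $z\in N(D)\setminus\{x,x'\}$. The face $D^*=D-y+z$ of $e'$ touches both $D'$ and $D''$. By (i),
\[N[D^*]\supseteq N[D']\cup N[D'']=N[D].\]
As $D^*$ is regular, it is full and $N[D^*]=N[D]$. Hence $U(e')=N[D]=U(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}(b)]
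Equality in \eqref{eq:shadow} means that $\Delta(G)=0$. If all tight components are blocks, this holds by Lemma \ref{small} and additivity.

Conversely, let $\Delta(G)=0$. By Lemma \ref{regular}, every edge is safe. By Lemma \ref{safe}, $U(e)$ is constant on each tight component, so each component spans at most $k+r$ vertices. The surpluses of the components are nonnegative and sum to zero. So each component is a block, by Lemma \ref{small}.

Suppose in addition that $d=k$. All degrees are at least $k$, so they all equal $k$. By Lemma \ref{safe}, each component lies in a set $U$ of size $k+r-1$, and $N[D]=U$ for all its faces. The component is therefore closed under adjacency among the $r$-subsets of $U$, so it contains all of them. Finally, $K^r_{k+r-1}$ is itself a block, with $m=1$ and $|S_1|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
By Lemma \ref{regular}, $O(\Delta(G))$ edges are not clean. An unsafe edge is reached from a nearest such edge by a path of length at most $t$ whose later edges are all clean. Each step of this path passes through a face of degree at most $k+1$, so there are at most $rk$ choices for it. Hence there are $O(\Delta(G))$ unsafe edges.

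Divide the safe edges into \emph{clusters}, the tight components of the $r$-graph that they form. By Lemma \ref{safe}, a cluster spans at most $k+r$ vertices and has at most $\binom{k+r}r$ edges. An unsafe edge is adjacent to at most $r$ clusters, one through each face. So all but $O(\Delta(G))$ clusters are tight components of $G$. By Lemma \ref{small}, each of these is a block or has surplus at least $1$, and by additivity the latter happens at most $\Delta(G)$ times. Altogether, $O(\Delta(G))$ edges lie outside the components that are blocks.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The inequality $\Delta_{t-1}(G)\ge0$ reads
\[\emb(T,G)\ge r!\,t!\,\Big(e(G)-\frac{t-1}r|\partial G|\Big).\]
So every edge beyond the shadow form of Kalai's bound forces $r!\,t!$ labelled copies of $T$. The complete $r$-graph $K^r_{t+r-1}$ shows that this constant cannot be increased.

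\item Theorem \ref{stability} can fail for $k=t-1$. A tight tree has a unique partition into $r$ classes that meet each edge once. Call it \emph{balanced} if the classes have a common size $c+1\ge2$, so that $t-1=rc$. For a balanced $T$, let $G$ consist of all $r$-sets with one vertex in a $c$-set $A$ and $r-1$ vertices in a disjoint $n$-set. Under an embedding of $T$, the preimage of $A$ would meet each edge once. By induction along \eqref{tree} it would be a whole class, which is too large. So $G$ is $T$-free, and
\[\Delta_{t-1}(G)=(r-1)!\,t!\,(t-1)\,c\binom n{r-2}.\]
Yet for large $n$, the $c\binom n{r-1}$ edges of $G$ form a single tight component that is not a block. We do not know whether Theorem \ref{stability} extends to $k=t-1$ for all trees that are neither balanced nor sunflowers.

\item Theorem \ref{shadow} is exact at every average degree, but for a prescribed number of vertices Theorem \ref{main} is in general only asymptotically sharp. By Theorem \ref{steiner}, finding the exact minimum for every $n$ would include deciding which Steiner systems exist.
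\end{itemize}

{\small
\begin{thebibliography}{99}

\bibitem{AB} T.~Adamczewski and T.~F.~Bloom, FrontierMath Erd\H os, arXiv:2609.25050 (2026).

\bibitem{ES} P.~Erd\H os and M.~Simonovits, Compactness results in extremal graph theory, \emph{Combinatorica} 2 (1982), 275--288.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{FR} P.~Frankl and V.~R\"odl, Near perfect coverings in graphs and hypergraphs, \emph{European J. Combin.} 6 (1985), 317--326.

\bibitem{Fre} B.~Frederickson, Erd\H os--S\'os via random cyclic orderings, arXiv:2609.21159 (2026).

\bibitem{trunk} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete, Hypergraphs not containing a tight tree with a bounded trunk, \emph{SIAM J. Discrete Math.} 33 (2019), 862--873; arXiv:1712.04081.

\bibitem{trunk2} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete, Hypergraphs not containing a tight tree with a bounded trunk II: 3-trees with a trunk of size 2, arXiv:1807.07057 (2018).

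\bibitem{paths} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete, Tight paths in convex geometric hypergraphs, \emph{Adv. Comb.} (2020), Paper No.~1.

\bibitem{MV16} D.~Mubayi and J.~Verstra\"ete, Counting trees in graphs, \emph{Electron. J. Combin.} 23(3) (2016), Paper P3.39.

\bibitem{MV26} D.~Mubayi and J.~Verstra\"ete, Kalai's Conjecture for tight trees, arXiv:2609.08012 (2026).

\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H os--S\'os Conjecture, arXiv:2609.15893 (2026).

\bibitem{Wilson} C.~Wilson, A tight lower bound on trees in graphs, arXiv:2512.14890 (2025).

\end{thebibliography}
}

\end{document}
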